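# Exact non-Ohmic law for the average conductance of one-dimensional hopping wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble-averaged conductance of a one-dimensional wire in the variable-range hopping regime is calculated analytically at finite bias. For long wires at low temperature, its ratio to the Ohmic value is proved to converge to a function of $eV/T$ alone. The Laplace transform of the resulting current-voltage characteristic is found in closed form, for the mean current and for all its positive moments. The proof treats the full nonlinear rate equations and does not assume a single optimal path. The result replaces the exponential field dependence fitted earlier to simulations, and it shows that the nonlinearity is governed by the length of the wire rather than by the hop length.

## I. Introduction

At low temperature, electrons cross a disordered wire by variable-range hopping (VRH). In one dimension (1D) they cannot avoid the places where localized states happen to be scarce. The resistance is therefore set by a few such "breaks" and varies enormously between samples [1–3]. Reproducible data can be obtained by connecting many wires in parallel [4], which measures the ensemble-averaged conductance $\langle G\rangle$.

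In the Ohmic regime the statistics of breaks were worked out by Raikh and Ruzin [3]. The leading exponent of $\langle G\rangle$ is known [5,6], and rigorous bounds exist for the infinite wire [7].

Much less is known at finite bias. Fogler and Kelley [8] found the typical resistance with exponential accuracy, but the best description of $\langle G\rangle$ has been numerical. Rodin and Fogler [9] computed it in the approximation of a single optimal path and fitted its initial rise to

$$
\frac{\langle G(F)\rangle}{\langle G(0)\rangle}=\exp\frac{|F|L_c}{T},\qquad L_c\approx1.9\,u_Ma. \tag{1}
$$

Here $F$ is the electric force, $a$ is the localization length, $u_M=(2T_0/T)^{1/2}$, $T_0=1/(ga)$, and $g$ is the density of states. They identified $L_c$ with the typical hop length. Their later simulations of shorter wires gave apparent power laws [5]. To our knowledge the ratio in Eq. (1) has not been derived analytically.

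In this paper we obtain that ratio exactly in the low-temperature limit. Three ideas come from earlier work:

- Breaks act as independent elements in series [3].
- The average is carried by rare samples, weighted by the exponential of their percolation threshold [6,10].
- A hopping link behaves as a forward- or reverse-biased diode [9,11,12].

The new steps are to determine the exact statistics of the critical links in the rare samples and to solve the resulting random chain of diodes.

Section II states the results, and Sec. III defines the model. Section IV derives the distribution of the critical links. Section V completes the proof by calculating the current. Section VI compares the result with simulations and lists its limitations.

## II. Main results

Let $L$ be the length of the wire and $V$ the bias, and put $\ell=2L/a$ and $v=eV/T$. We write $G(v)$ for the ratio of current to voltage, so that $G(0)$ is the Ohmic conductance. We take the limit

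$$
u_M\to\infty,\qquad gTL=\frac{\ell}{u_M^2}\ge u_M^{\delta},\qquad \frac{\ln\ln\ell}{\ln u_M}\to0, \tag{2}
$$

with any fixed $\delta>0$. The second condition says that the wire has many states within $T$ of the Fermi level. The third allows $L/a$ to grow faster than any power of $T_0/T$.

**Theorem.** *For the model of Sec. III A, and for any fixed $v>0$ and $p>0$, in the limit (2)*

$$
\frac{\langle G(v)^p\rangle}{\langle G(0)^p\rangle}\to\frac{\Phi_p(v)}{v^p}, \tag{3}
$$

*where*

$$
\int_0^\infty e^{-sv}\,\Phi_p(v)\,dv=\frac{\Gamma(1+p)}{s}\exp\left\{-p\left[\psi(s)+\frac1{2s}\right]\right\} \tag{4}
$$

*and $\psi$ is the digamma function.*

The limit depends on none of $g$, $a$, and $L$. The function $\Phi=\Phi_1$ is the current-voltage characteristic of a large array of parallel wires, normalized to unit slope at the origin. Its derivative solves

$$
v\,\Phi'(v)=\int_0^v\frac y2\coth\frac y2\;\Phi'(v-y)\,dy,\qquad\Phi'(0)=1. \tag{5}
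$$

The kernel exceeds unity, so $\Phi(v)/v$ increases strictly. Its limiting forms are

$$
\frac{\Phi(v)}v=1+\frac{v^2}{72}-\frac{7v^4}{172800}+\dots,\qquad v\to0, \tag{6}
$$

$$
\frac{\Phi(v)}v\simeq\frac{e^{\gamma}}{v}\,\mathrm I_0\big(\sqrt{2v}\big)\propto v^{-5/4}e^{\sqrt{2v}},\qquad v\to\infty. \tag{7}
$$

Here $\gamma$ is Euler's constant and $\mathrm I_0$ is the modified Bessel function.

Equation (1) therefore cannot hold for long wires. Its exponent equals $vL_c/L$, which tends to zero under conditions (2), whereas the true ratio tends to $\Phi(v)/v>1$.

## III. Model

### A. Hopping network

We use the model of noninteracting electrons of Refs. [8,9]. The localized states, or sites, form a Poisson process of density $g$ in the region $0<x<L$, $|\varepsilon|<\varepsilon_{\max}$. The cutoff $\varepsilon_{\max}\ge T_0$ is finite and otherwise arbitrary. In the variables $X=2x/a$ and $E=\varepsilon/T$ the density is $u_M^{-2}$.

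Site $i$ has electrochemical potential $T\eta_i$ and occupation $f_i=(1+e^{E_i-\eta_i})^{-1}$. The electrodes are two extra sites, $(0,0)$ and $(\ell,0)$, held at $\eta=v$ and $\eta=0$. Every pair of sites is joined by a link that carries, in suitable units, the Miller–Abrahams current

$$
I_{ij}=e^{-|X_i-X_j|}\left[f_i(1-f_j)\,e^{-\max(E_j-E_i,0)}-(i\leftrightarrow j)\right].
$$

The current is conserved at each interior site. A steady state exists by Brouwer's theorem, and it is unique because $I_{ij}$ increases with $\eta_i$ and decreases with $\eta_j$. The total current is $I=vG(v)$.

Define the exponent of a link by

$$
u_{ij}=|X_i-X_j|+\tfrac12\big(|E_i|+|E_j|+|E_i-E_j|\big).
$$

Then

$$
I_{ij}=e^{-u_{ij}}\,(e^{\eta_i}-e^{\eta_j})\,\phi_i\phi_j,\qquad
\phi_i=\frac{e^{\max(-E_i,0)}}{1+e^{\eta_i-E_i}}. \tag{8}
$$

Below, $C$ denotes constants that depend only on $\delta$, $p$, and $v$. Currents flow down the potential, so $0\le\eta_i\le v$. It follows that $I_{ij}e^{u_{ij}}/(\eta_i-\eta_j)$ lies between $1/C$ and $C$, and that

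$$
\phi_i=e^{-\sigma_i\eta_i}\big[1+O(e^{-|E_i|})\big], \tag{9}
$$

where $\sigma_i=1$ for $E_i<0$ and $\sigma_i=0$ otherwise. Two further facts will be used repeatedly.

**(a)** The potential drop on a link is at most $CIe^{u_{ij}}$. Indeed, if $\eta_i>\eta_j$, all links leaving the set of sites with $\eta\ge\eta_i$ carry positive currents that add up to $I$. Hence $I_{ij}\le I$.

**(b)** If removing a set of links separates the electrodes, then $G\le C\sum e^{-u_{ij}}$, with the sum taken over that set.

### B. Blocks and crossings

We write $A\lesssim B$ when $A\le CB\ln^m\ell$ for some fixed $m$. By Eq. (2), such logarithmic factors are $u_M^{o(1)}$. Choose $\kappa$ to be the reciprocal of an integer, with $2\kappa^2<\delta/(2+\delta)$, and set

$$
c=\kappa^2/100,\qquad n=\lfloor u_M^c\rfloor,\qquad K=\ln^2\ell,\qquad k=\lceil\ln\ell\rceil .
$$

Divide the wire into $n$ equal *blocks*, and divide each block into *segments* of length $20d$. Here $d$ is the smallest number not below $u_M\sqrt{\ln\ell}$ for which this is possible. Then $d\simeq u_M\sqrt{\ln\ell}$, and a region of area $bd^2$ is empty with probability $\ell^{-b(1+o(1))}\le\ell^{-b}$. A *run* is a union of consecutive segments. A *window* is a run of at most $3k+1$ segments within one block.

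A $u$-path is a path whose links all have exponents at most $u$. It *crosses* a run $W$ if it stays in $W$, starts within $5d$ of the left end, and ends within $5d$ of the right end. The electrodes are not used in crossings. Let $U(W)$ be the least $u$ for which a crossing exists, with $U(W)=\infty$ if there is none.

Put $h=\kappa d/10$ and tile the strip $|E|\le h$ with two rows of $h\times h$ cells. A segment is *sealed* if all its cells are occupied, and the sites in these cells are then its *anchors*. A segment is unsealed with probability at most $C\ell^{-c}$. The anchors of consecutive sealed segments are all connected by $4h$-paths. If such a segment is next to an electrode, so is that electrode.

**Lemma 1.** *Let $5h\le u\le5d$.*

*(i) A $u$-path that crosses a run, or joins the electrodes, contains a crossing of every run inside that range.*

*(ii) A $u$-path that crosses a sealed segment is connected to its anchors by a link of exponent at most $u$.*

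*Proof.* (i) Each step is at most $5d$ long. For a smaller run $[X,X']$, stop the path at its first site beyond $X'-5d$. Start it at its last earlier site before $X+5d$.

(ii) Suppose the path has a site with $|E|\le u/2$. That site is linked to an anchor of the same sign of energy in its column, with exponent at most $h+u/2\le u$.

Otherwise all energies on the path have the same sign, since a change of sign would cost more than $u$. Take an anchor $s$ of this sign in a middle column. Some link $(i,j)$ of the path straddles $X_s$, and $u_{is}=|X_i-X_s|+|E_i|\le u_{ij}$. ∎

Thus crossings can be joined at sealed segments without raising their level.

We also need two standard properties of Poisson processes [13]. The Harris inequality says that two events preserved by adding sites are positively correlated. The Mecke formula says that the mean of a sum over $r$-tuples of sites equals the integral, against the intensity, of the mean summand with those $r$ sites added. If an event $D$ is preserved by *removing* sites, the Mecke formula gives

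$$
P(D\text{ and a given pattern of sites occurs})\le P(D)\,\langle\text{number of such patterns}\rangle . \tag{10}
$$

## IV. Distribution functions

### A. The samples that dominate the average

Let $U_m$ be the value of $U$ for block $m$. The $U_m$ are independent and identically distributed. Put $U_*=\max_mU_m$ and $Z=\langle e^{-pU_*}\rangle$.

With probability at least $1-1/d$, every $d\times d$ cell in a row just above $E=0$ is occupied. In that case $U_*\le3d$, so

$$
Z\ge\tfrac12e^{-3pd}. \tag{11}
$$

On the other hand, $U_*>\kappa d$ if the middle of any segment contains an empty rectangle of width $\kappa d$ covering $|E|\le\kappa d$. Therefore

$$
P(U_*\le\kappa d)\le\exp\left[-\frac{\ell^{\,1-2\kappa^2-o(1)}}{20d}\right]\le e^{-4pd}. \tag{12}
$$

The last step uses $u_M^2\le\ell^{2/(2+\delta)}$ and the choice of $\kappa$.

Now introduce an auxiliary level $w$ and the joint probability measure

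$$
dQ=Z^{-1}\,p\,e^{-pw}\,\mathbf 1(U_*\le w)\,dw\,dP. \tag{13}
$$

Under $Q$ each sample has the weight $e^{-pU_*}/Z$, and

$$
Q(w-U_*>t)=e^{-pt}. \tag{14}
$$

At fixed $w$, the measure $Q$ reduces to $P_w=P(\,\cdot\mid U_*\le w)$. The blocks remain independent and identically distributed under $P_w$.

Call $w$ *admissible* if $\kappa d\le w\le4d$ and $P(U_*\le w)\ge e^{-4pd}$. Call an event *negligible* if its $Q$-probability is smaller than every power of $1/\ell$. By Eqs. (11)–(14), the following events are negligible: $w$ is not admissible; $U_*\le\kappa d$; $w-U_*>K/2$. From now on $w$ is admissible, and all estimates are uniform in $w$.

The event $U_*\le w$ may be extremely rare, but conditioning on it has little local effect.

**Lemma 2.** *If $D$ depends only on the sites in one or two windows of a block, then $P_w(D)\le2P(D)$.*

*Proof.* Let $A$ be the event that the block is crossed at level $w$. Let $A'$ be the event that each maximal run of the block outside the given windows is crossed at level $w$. Then $A\subset A'$ by Lemma 1(i), and $A'$ is independent of $D$.

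Let $S$ be the event that all segments of the block in or next to the windows are sealed. There are $O(k)$ of them, so $P(S)\ge1/2$. By Lemma 1(ii), $A'\cap S\subset A$. The Harris inequality now gives $P(A)\ge P(A')/2$. Hence $P(D\cap A)\le P(D)P(A')\le2P(D)P(A)$. ∎

### B. Isolation of the critical links

Call a window *weak* if its $U$ exceeds $w-K$. Call a link *marginal* if its exponent lies in $(w-K,w+K]$.

The endpoints of a marginal link have $|E|\le5d$. Once one endpoint and the energy of the other are fixed, the remaining coordinate is confined to a set of length at most $4K$. The mean number of marginal links in a window is therefore

$$
\lesssim u_M^{-4}\cdot u_M^2\cdot u_M=u_M^{-1}. \tag{15}
$$

We define a *defect* to be any of the following patterns:

- a pair of marginal links;
- a marginal link with an endpoint at $|E|\le K$;
- a marginal link with an endpoint whose $X$ is within $K$ of a multiple of $5d$;
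- a marginal link with $|X_i-X_j|\le K$.

The mean number of defects in a window is $\lesssim u_M^{-2}$. For two disjoint links this follows from Eq. (15). For two links sharing a site the count is $\lesssim u_M^{-6}\cdot u_M^2\cdot u_M\cdot u_M$. In the second and third cases, one more coordinate in Eq. (15) is confined to a set of length $\lesssim1$. In the last case $(E_i,E_j)$ lies in a hexagonal ring of area $\lesssim u_M$, which gives the same bound.

Let $q(u)$ be the $P$-probability that a window of maximal length has $U>u$. By Lemma 1(i), this bounds the same probability for any window. The wire contains $N\gtrsim\ell/u_M$ disjoint maximal windows, and admissibility gives $[1-q(w)]^N\ge e^{-4pd}$. Hence $q(w)\lesssim u_M^2/\ell$.

A window with $w-K<U\le w$ is weak and contains a marginal link. By Eqs. (10) and (15), $q(w-K)-q(w)=o(1)\,q(w-K)$. Therefore

$$
P(\text{a given window is weak})\lesssim u_M^2/\ell. \tag{16}
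$$

Call a block *regular* if none of the four events in the table occurs in it. The right column bounds the $P_w$-probability summed over all blocks. The bounds follow from Lemma 2, Eqs. (10), (15), and (16), and the fact that there are $\lesssim\ell/u_M$ windows.

| Event | Bound, up to logarithms |
|---|---|
| 1. A weak window contains a defect | $(\ell/u_M)(u_M^2/\ell)\,u_M^{-2}=u_M^{-1}$ |
| 2. Two disjoint weak windows each contain a marginal link | $n\,(\ell/nu_M)^2(u_M/\ell)^2=1/n$ |
| 3. The first or last segment is unsealed | $n\ell^{-c}\le u_M^{-c}$ |
| 4. There are $k$ consecutive unsealed segments | $\ell\,(C\ell^{-c})^k$ |

Thus

$$
\theta\equiv n\,P_w(\text{block 1 is not regular})\le u_M^{-c+o(1)}. \tag{17}
$$

**Lemma 3.** *A regular block with $U_m\le w$ is of one of two kinds.*

*(i) Its end anchors are joined by a $(w-K)$-path.*

*(ii) It has a critical link of exponent $U_m\in(w-K,w]$, which is not a defect. The end anchors are joined by a path made of this link and of links with exponents at most $w-K$. Every crossing of the block that avoids the critical link contains a link with exponent above $w+K$.*

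*Proof.* Let $W_t$ be the window extending from the $t$-th sealed segment to the next one, both included. It has at most $k+1$ segments, and $U(W_t)\le w$. If no $W_t$ is weak, Lemma 1(ii) gives case (i).

Suppose $W_t$ is weak. The highest link of its best crossing is marginal; we take it as the critical link. Since event 2 does not occur, only $W_{t-1}$ and $W_{t+1}$ can also be weak. The union of these three is a weak window. Since event 1 does not occur, the critical link is the only marginal link in this union and is not a defect.

Joining the best crossings of all the windows at their anchors gives the required path. A $(w+K)$-crossing of the block that avoided the critical link would contain a $(w-K)$-crossing of $W_t$, which is impossible. ∎

### C. Distribution of the critical links

In any block with $U_m\le w$, almost surely one link has exponent $U_m$. Exactly one of its endpoints is connected by lower links to the first $5d$ of the block. We call this endpoint upstream. The *type* of the block is the pair $\tau=(\sigma,\sigma')$ of the indicators in Eq. (9) for the upstream and downstream endpoints. For a set $A\subset[0,\infty)$, define

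$$
\nu_\tau(A)=n\,P_w(w-U_1\in A,\ \text{type }\tau),\qquad\nu=\sum_\tau\nu_\tau .
$$

The reflection $E\to-E$ preserves $P$ and all exponents. Hence

$$
\nu_{(\sigma,\sigma')}=\nu_{(1-\sigma,1-\sigma')}. \tag{18}
$$

**Lemma 4.** *If $A$ and $A+t$ both lie in $[0,K/3]$, then $|\nu_\tau(A+t)-\nu_\tau(A)|\le\theta$.*

*Proof.* Take a regular block with $w-U_1\in A$. Slide the downstream endpoint of its critical link along $X$ so that the length of the link decreases by $t$. The link is not a defect, so the endpoint neither passes its partner nor enters or leaves an end zone of the block.

All other exponents change by at most $K/3$. By Lemma 3(ii), the same link still determines $U_1$ and has the same type, while $w-U_1$ has increased by $t$. The map is one-to-one and preserves the Poisson weight. This gives $\nu_\tau(A)\le\nu_\tau(A+t)+\theta$. The reverse inequality follows on replacing $t$ by $-t$. ∎

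The critical exponents thus have an asymptotically flat density, $\mu(w)=\nu([0,1])$. We can find it without computing the probability of a break. For $t=1,2$, independence of the blocks gives

$$
P_w(w-U_*>t)=\big[1-\nu([0,t])/n\big]^n=e^{-t\mu(w)}+o(1).
$$

Average over $w$ and compare with Eq. (14). The mean of $e^{-\mu}$ tends to $e^{-p}$, and the mean of its square tends to $e^{-2p}$. Its variance therefore vanishes, and

$$
\mu(w)\to p\quad\text{in }Q\text{-probability}. \tag{19}
$$

We may now restrict attention to sequences of $w$ with $\mu(w)\to p$. By passing to subsequences, we may also assume that $\pi_\tau=\nu_\tau([0,1])/\mu$ converges. The final answer will not depend on this limit.

Since the blocks are independent, the points $(m/n,\,w-U_m,\,\tau_m)$ converge to a Poisson process. It is uniform along the wire and has intensity $p\pi_\tau$ per unit exponent. By Eq. (18),

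$$
\sum_\tau\pi_\tau\sigma=\sum_\tau\pi_\tau\sigma'=\tfrac12. \tag{20}
$$

Lemma 4 also controls the lower critical links. For fixed $t_0$, their mean total resistance under $P_w$, in units of $e^w$, is

$$
\int_{t_0}^Ke^{-t}\,\nu(dt)\le Ce^{-t_0}+Cne^{-K/3}. \tag{21}
$$

## V. Conductance-voltage characteristics

### A. Reduction to a chain

We first show that exceptional samples do not contribute to $\langle G^p\rangle$. Here $G$ stands for either $G(v)$ or $G(0)$.

Let $\Sigma=\sum_ie^{-|E_i|/u_M}$. Then $\langle e^\Sigma\rangle=e^{O(\ell/u_M)}$, so $P(\Sigma>t)\le e^{-t/2}$ for $t\ge\ell$. Since $2u_{ij}\ge|E_i|+|E_j|$, fact (b) gives $G\le C\Sigma^2$. By Eq. (11), the samples with $\Sigma>\ell$ contribute $o(Z)$, and we discard them.

The remaining samples have at most $\ell^2$ sites with $|E|\le5d$. For $0\le u\le5d$ they also satisfy

$$
\sum_{u_{ij}\ge u}e^{-u_{ij}}\le e^{-u(1-2/u_M)}\,\Sigma^2\le\ell^3e^{-u}. \tag{22}
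$$

Fact (b) and Lemma 1(i) then give $G\le C\ell^3e^{-\min(U_*,5d)}$. The samples with $U_*>5d$ therefore contribute $o(Z)$ as well. On the rest,

$$
\langle G^p\rangle/Z=\langle Y^p\rangle_Q+o(1),\qquad Y\equiv Ge^{U_*}\le C\ell^3, \tag{23}
$$

so negligible events can be dropped.

Event 4 of the table is negligible. By Lemma 2, so is the event that some window holds more than $\ln^3\ell$ sites with $|E|\le5d$. Outside these events, some window $W$ has $U(W)\ge U_*$. Otherwise Lemma 1(ii) would join crossings of windows into crossings of all the blocks at a level below $U_*$.

Remove the links in $W$ with exponents at least $U_*$, together with all links above $5d$. This separates the electrodes, so fact (b) and Eq. (22) give $Y\lesssim1$. By Eq. (17), samples with an irregular block now contribute $o(1)$ to Eq. (23).

Suppose, then, that all blocks are regular. Removing any one critical link and all links above $w+K$ separates the electrodes. Together with Eq. (22), this shows that $Y\le C$ and that every critical link carries the current $I+O(v\ell^3e^{-w-K})$.

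Consecutive critical links, and the electrodes, are joined by $(w-K)$-paths. By fact (a), the total drop on these paths is at most $Cvn\ell^2e^{-K/2}$, which tends to zero. The endpoints of the critical links have $|E|>K$, so Eq. (9) applies to them. Up to vanishing errors, the wire is thus a series chain whose links obey

$$
I=e^{-u}\,(e^\eta-e^{\eta'})\,e^{-\sigma\eta-\sigma'\eta'}, \tag{24}
$$

where $\eta$ and $\eta'$ are the upstream and downstream potentials.

Such a chain is stable under errors. By differentiating Eq. (24) in the range $0\le\eta'\le\eta\le v$, one finds two things. A change of $\eta$ is passed on to $\eta'$ with a factor $\exp[O(e^{u-U_*})]$. An increase $\delta I$ of the current lowers $\eta'$ by an amount between $e^u\delta I/C$ and $Ce^u\delta I$. At fixed end potentials, extra drops of total size $\Delta$ therefore change $Ie^{U_*}$ by at most

$$
C\Delta\exp\Big(C\sum e^{u-U_*}\Big),
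$$

where the sum runs over the critical links. This sum is bounded in probability by Eqs. (14), (19), and (21).

The errors found above can therefore be omitted. By fact (a) and Eq. (21), so can the links with $w-u>t_0$, with an error that vanishes in probability as $t_0\to\infty$. At $v=0$ the same conclusions follow from the series law for resistors.

It follows that $Y$ converges in distribution to the conductance of an *ideal chain* of links (24), defined as follows:

- The highest exponent is $0$.
- The other exponents form a Poisson process of rate $p$ on $(-\infty,0)$.
- The positions are independent and uniform on $[0,1]$.
- The types are independent with probabilities $\pi_\tau$.

This infinite chain is the limit of its truncations, by the same stability estimate and because $\sum e^u<\infty$. Since $Y\le C$, the moments converge too. Denoting averages over the ideal chain by a bar, we have

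$$
\langle G^p\rangle/Z\to\overline{G^p}. \tag{25}
$$

### B. Solution of the chain

Start from $\overline{I^p}=\int pe^{pz}\,\mathrm{Prob}(I>e^z)\,dz$. Raising all exponents by $z$ divides the current by $e^z$ and places the highest link at $z$.

Choose $H\ge y_0\ge v$. Values $z>H$ do not contribute, because a link carries less than $e^{v-u}$. The highest point of a Poisson process of rate $p$ on $(-\infty,H]$ has the density $pe^{p(z-H)}$. Therefore

$$
\overline{I^p}=e^{pH}\,\mathrm{Prob}_H(I>1), \tag{26}
$$

where $\mathrm{Prob}_H$ refers to a chain whose exponents form that Poisson process.

Force a unit current through this chain, starting from the potential $v$. Apart from cases of probability zero, $I>1$ exactly when every link can carry this current and the total drop is less than $v$. By Eq. (24), a link entered at the potential $\eta$ produces the drop $y$ if its exponent is

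$$
u=(1-\sigma-\sigma')\,\eta+\sigma'y+\ln(1-e^{-y}). \tag{27}
$$

This expression increases with $y$, and it stays below $H$ for $y\le y_0$ and $0\le\eta\le v$. We average it over the types using Eq. (20). The links that produce a drop above $y$, or cannot carry the current at all, are then found to occur along the chain at the rate

$$
p\,\big[H-\ln\big(2\sinh\tfrac y2\big)\big]. \tag{28}
$$

The local potential $\eta$ has canceled, and so has $\pi_\tau$. This is what makes the problem solvable. Each drop depends on the preceding ones through $\eta$, but the rate of drops of a given size does not.

As long as the potential stays positive, the drops therefore form a Poisson process with the intensity $(p/2)\coth(y/2)\,dy$. Let $S$ be the sum of the points of such a process on $(0,y_0)$. Equations (26) and (28) give

$$
\overline{I^p}=\big(2\sinh\tfrac{y_0}2\big)^p\,\mathrm{Prob}(S<v),\qquad v\le y_0. \tag{29}
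$$

For any $v$, the right-hand side is nondecreasing in $y_0$, because the probability of having no point in $(y_0,y_1)$ is $[\sinh(y_0/2)/\sinh(y_1/2)]^p$. We can therefore take its Laplace transform and then let $y_0\to\infty$. We use

$$
\tfrac12\coth\tfrac y2=\tfrac12+\frac1{e^y-1},\qquad\int_0^\infty\frac{1-e^{-sy}}{e^y-1}\,dy=\psi(1+s)+\gamma .
$$

The factors $e^{\pm py_0/2}$ cancel, leaving

$$
\int_0^\infty e^{-sv}\,\overline{I^p}\,dv=\frac1s\exp\left\{-p\left[\psi(1+s)+\gamma-\frac1{2s}\right]\right\}. \tag{30}
$$

At large $s$ this behaves as $e^{-p\gamma}s^{-1-p}$. The Tauberian theorem for monotone functions gives $\overline{I^p}\simeq e^{-p\gamma}v^p/\Gamma(1+p)$ as $v\to0$. Since the conductance of the chain is bounded and tends to its Ohmic value,

$$
\overline{G(0)^p}=e^{-p\gamma}/\Gamma(1+p). \tag{31}
$$

Now form the ratio of Eq. (25) at bias $v$ and at zero bias. The unknown normalization $Z$ drops out. Equations (30) and (31), with $\psi(1+s)=\psi(s)+1/s$, yield Eqs. (3) and (4). This proves the theorem. ∎

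It remains to derive the properties of $\Phi$ quoted in Sec. II. Equation (5) follows by differentiating $\exp[-\psi(s)-1/(2s)]$ with respect to $s$, since $\psi'(s)-1/(2s^2)$ is the Laplace transform of $(y/2)\coth(y/2)$. Equation (6) follows from the expansion

$$
\psi(s)+\frac1{2s}=\ln s-\frac1{12s^2}+\frac1{120s^4}-\dots
$$

Finally, $s^{-1}e^{1/(2s)}$ is the transform of $\mathrm I_0(\sqrt{2v})$. Equation (4) at $p=1$ is therefore equivalent to

$$
\Phi(v)=e^\gamma\,\Big\langle\mathrm I_0\big(\sqrt{2(v-S')}\big)\,\mathbf 1(S'<v)\Big\rangle_{S'}, \tag{32}
$$

where $S'$ is the sum of the points of a Poisson process with intensity $dy/(e^y-1)$. Dominated convergence gives Eq. (7).

## VI. Discussion

The law (3) is universal for two reasons. First, the weight $e^{-pU_*}$ fixes the density of critical links at $p$ per unit exponent, whatever the probability of a break may be. The shape of the breaks, including the perimeter corrections fitted in Ref. [9], enters only through $Z$, which cancels. Second, particle-hole symmetry makes the forward-biased links ($\sigma'=1$) and the reverse-biased links ($\sigma'=0$) equally numerous.

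As a check, set $y_0=v$ in Eq. (29) and let $p\to0$, which formally describes typical samples. Then $\mathrm{Prob}(S\ge v)=O(p^2)$, so $\Phi_p^{1/p}\to2\sinh(v/2)$. This reproduces the exponent $eV/2T$ that Fogler and Kelley found for a single break [8]. The average current, Eq. (7), rises far more slowly. Exponents growing roughly as the square root of the field are familiar from percolation estimates [12], and non-Ohmic conduction by rare chains across films was studied in Ref. [14]. We claim no novelty for the square-root form by itself.

The theorem also explains why Eq. (1) is a good fitting formula. The variable $S'$ has mean $\pi^2/6$ and variance $2\zeta(3)$. Expanding Eq. (32) about this mean to second order gives the approximate values

| $v$ | 5 | 10 | 15 | 20 | 25 |
|---|---|---|---|---|---|
| $\Phi(v)/v$ | 1.3 | 2.3 | 3.9 | 6.5 | 10.5 |

Over this range, which covers most of the first decade of the rise, the logarithmic slope stays close to $0.1$. An exponential fit to the limiting curve would thus return

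$$
L_c\approx L/10. \tag{33}
$$

The simulations of Ref. [9] had $L=250a$. At their three lowest temperatures, $u_M=10$, $12.5$, and $15$, the fit (1) corresponds to $L_c/L=0.08$, $0.10$, and $0.11$. These values are close to Eq. (33). However, those wires are too short to be well within the limit (2), and the theorem does not describe the drift of $L_c$ with $u_M$ seen there. Varying $L$ at fixed low temperature would distinguish the two descriptions directly: Eq. (1) predicts a collapse of the curves against the field, and Eq. (3) a collapse against the total voltage.

The result has definite limits. It is asymptotic at fixed $eV/T$ and does not reach the strong-field regime of Ref. [8]. It covers neither wires with $gTL$ of order unity or less nor the activated regime in which the arrays of Ref. [4] were measured. It concerns the usual rate equations for mean occupations, without Coulomb interaction. Finally, an array realizes the ensemble average only if it has enough wires to include the rare ones described in Sec. IV.

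## References

1. J. Kurkijärvi, Phys. Rev. B **8**, 922 (1973).
2. P. A. Lee, Phys. Rev. Lett. **53**, 2042 (1984).
3. M. E. Raikh and I. M. Ruzin, Sov. Phys. JETP **68**, 642 (1989).
4. Yu. B. Khavin, M. E. Gershenson, and A. L. Bogdanov, Phys. Rev. B **58**, 8009 (1998).
5. A. S. Rodin and M. M. Fogler, Phys. Rev. Lett. **105**, 106801 (2010).
6. A. S. Rodin and M. M. Fogler, "Hopping transport in systems of finite thickness or length," arXiv:1107.3527 (2011).
7. P. Caputo and A. Faggionato, Ann. Appl. Probab. **19**, 1459 (2009).
8. M. M. Fogler and R. S. Kelley, Phys. Rev. Lett. **95**, 166604 (2005).
9. A. S. Rodin and M. M. Fogler, Phys. Rev. B **80**, 155435 (2009); arXiv:0909.0320.
10. A. V. Tartakovskii, M. V. Fistul', M. E. Raikh, and I. M. Ruzin, Fiz. Tekh. Poluprovodn. **21**, 603 (1987).
11. M. Pollak and I. Riess, J. Phys. C **9**, 2339 (1976).
12. B. I. Shklovskii, Sov. Phys. Semicond. **10**, 855 (1976).
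13. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorems 4.4 and 20.4.
14. E. I. Levin, I. M. Ruzin, and B. I. Shklovskii, Sov. Phys. Semicond. **22**, 401 (1988).
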